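# A short proof that the Biham–Middleton–Levine traffic model jams at high density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Angel, Holroyd and Martin proved that the Biham–Middleton–Levine traffic model on $\mathbb Z^2$ jams when the density $p$ is close enough to $1$. We give a short elementary proof that uses neither renormalization nor percolation theory. We cover the sites that are ever vacated by intervals, one diagonal at a time, and control these intervals by a union bound and a geometric series. The proof gives the explicit range $p\ge 1-10^{-6}$.

## 1. Introduction

In the model of Biham, Middleton and Levine [3], each site of $\mathbb Z^2$ independently holds an East-facing car (E) with probability $p/2$, holds a North-facing car (N) with probability $p/2$, or is empty. At each odd time step, every N car whose northern neighbouring site is currently empty moves there. At each even time step, the E cars move east in the same way.

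Call a site **frozen** if it is never empty. A car can only enter a site that is already empty, so a site is frozen exactly when it initially holds a car that never moves.

**Theorem.** *Let $p\ge 1-10^{-6}$. Then each site is frozen with probability at least $0.99$. Almost surely, no car moves infinitely often and the state of each site is eventually constant.*

### Previous work

Angel, Holroyd and Martin [2, Theorem 1] proved the almost sure statement for all $p\ge p_1$, with a constant $p_1<1$ that they did not compute. I know of no other proof, and theirs is still the one cited in the 2026 account [4]. It has four stages.

1. At $p=1$, a "blocking path" of cars is steered towards a target. The error is controlled through a reflected random walk, a Chernoff bound and a coupling with a stationary chain.
2. These paths define a 30-dependent bond percolation on a renormalized lattice. Continuity in $p$ carries the estimate for one bond to $p<1$.
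3. The Liggett–Schonmann–Stacey domination theorem [6], together with the existence of a supercritical phase of oriented percolation, yields an infinite blocking path.
4. Ergodicity finishes the proof.

### What is new

We replace stages 1–3 by a direct induction over the diagonals of the original lattice, carried out at the given $p<1$. No path is constructed and no block scale is chosen. The random walk estimates and both imported percolation theorems are no longer needed. The only outside result used is the ergodicity of an i.i.d. field under a shift. The explicit constants come out of the induction.

Two ingredients are taken from [2] and proved again here. One is the local blocking mechanism in case (c) of Lemma 1, which gives the same step probabilities $\frac18,\frac58,\frac14$ as in their random walk. The other is the closing ergodicity argument.

The picture of defects that erode unless they merge goes back to Toom [8]; see [7] for contour methods with random update rules. Bounding a merged cluster by a product over disjoint constituents is familiar from bootstrap percolation [1, 5]. No result from these papers is used.

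## 2. Covering the unfrozen sites by intervals

Put $q=1-p\le 10^{-6}$. Generate the initial configuration as follows. Give every site a **letter**, E or N, by independent fair coin tosses. Independently, declare each site a **hole** with probability $q$. Holes start empty, and every other site starts with a car of the type given by its letter.

In Sections 2 and 3 we fix an integer $t\ge0$ and allow holes only in $[-t,t]^2$. Our bounds will not depend on $t$.

The site $(x,y)$ has **layer** $\lfloor (x+y)/2\rfloor$ and **position** $(x-y)/2$. Each layer is a staircase with exactly one site at each position in $\frac12\mathbb Z$.

An **interval** means a real interval $I=[l,r]$ with integer endpoints $l<r$. Its length is $|I|=r-l$.

We define finite families $\mathcal F_{t+1},\mathcal F_t,\dots,\mathcal F_0$, each consisting of pairwise disjoint intervals. Start with $\mathcal F_{t+1}=\varnothing$, and obtain $\mathcal F_n$ from $\mathcal F_{n+1}$ and layer $n$ in three steps.

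**Move.** For $i\in\mathbb Z$, let $W(i)$ be the word formed by the letters of layer $n$ at positions $i,\ i+\frac12,\ i+1$. For any interval $I=[l,r]$, put

$$
X=\begin{cases}+1&\text{if }W(l)=\mathrm{EEE},\\ -1&\text{if }W(l)={*}\mathrm{NN},\\ 0&\text{otherwise,}\end{cases}
\qquad
Y=\begin{cases}+1&\text{if }W(r-1)=\mathrm{NNN},\\ -1&\text{if }W(r-1)=\mathrm{EE}{*},\\ 0&\text{otherwise,}\end{cases}
$$

where $*$ stands for either letter. Let $I'=[\,l-X,\ r+Y\,]$. Note that $I'$ depends only on letters at positions in $I$. Replace each $I\in\mathcal F_{n+1}$ by $I'$, discarding it if $l-X\ge r+Y$.

**Seed.** Add the interval $[j-2,j+2]$ for each $j\in\mathbb Z$ such that layer $n$ has a hole at position $j$ or $j+\frac12$.

**Merge.** Let $\mathcal F_n$ be the family of connected components of the union of the moved intervals and the seeds.

**Lemma 1.** *Let $0\le n\le t+1$ and $i\in\mathbb Z$. If the site $u$ of layer $n$ at position $i$ is not frozen, then $i$ is in the interior of a member of $\mathcal F_n$.*

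*Proof.* We use downward induction on $n$. The layers above $t$ are full, and each of their cars faces another site in those layers. None of these cars ever moves, which settles $n=t+1$.

For $n\le t$, it suffices to find a seed or a moved interval with $i$ in its interior. If layer $n$ has a hole at a position in $[i-1,i+1]$, then its seed will do. Suppose there is no such hole.

Reflection in the line $x=y$ negates positions and exchanges E with N. It preserves the Move rule, and we shall not use which type of car moves first. So we may assume that $u$ holds an E car. Name the nearby sites as follows, with north upwards:

$$
\begin{matrix} & u^+ & \\ u & w & v^+\\ & v & \end{matrix}
$$

The sites $u,w,v$ are initially occupied, and their letters spell $W(i)$. The sites $u^+,v^+$ lie in layer $n+1$, at positions $i,i+1$.

The car at $u$ eventually moves, so the car at $w$ moves before it. In each of the following cases, the induction hypothesis supplies an interval $[l,r]\in\mathcal F_{n+1}$.

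**(a)** $W(i)=\mathrm{EN}{*}$. The car at $w$ enters $u^+$, so $u^+$ is not frozen. We get $l<i<r$.

**(b)** $W(i)=\mathrm{EEE}$. The car at $w$ enters $v^+$, so $v^+$ is not frozen. We get $l<i+1<r$.

**(c)** $W(i)=\mathrm{EEN}$. Again the car at $w$ enters $v^+$. The next time step belongs to the N cars, so the car waiting at $v$ enters $w$ before the car at $u$ can. It must then move on to $u^+$ before the car at $u$ moves. Thus neither $u^+$ nor $v^+$ is frozen. Since the members of $\mathcal F_{n+1}$ are disjoint, a single one has $l<i<i+1<r$.

We claim that $l-X<i<r+Y$ in every case. Endpoints move by at most $1$, so only three situations need checking.

- If $l=i$, we are in case (b), and $X=1$.
- If $l=i-1$, then $W(l)$ ends with the letter E of $u$, so $X\ge0$.
- If $r=i+1$, we are in case (a), and $Y=0$. ∎

## 3. The intervals stay sparse

Let $\theta=6/5$. Each of $X$ and $Y$ takes the values $1,0,-1$ with probabilities $\frac18,\frac58,\frac14$. They may be dependent, but $\theta^{X+Y}\le\frac12(\theta^{2X}+\theta^{2Y})$. Hence, for every interval,

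$$
\mathbb E\,\theta^{X+Y}\le \tfrac18\theta^2+\tfrac58+\tfrac14\theta^{-2}<0.98. \tag{1}
$$

A **weight** is a nonnegative function $f$ on intervals that depends only on their length. Write $f(\ell)$ for its value at length $\ell$, and put

$$
\|f\|=\sum_{\ell\ge1}\theta^{\ell}f(\ell).
$$

Say that $f$ **bounds** a random family $\mathcal F$ of intervals if

$$
\mathbb P(I_1,\dots,I_k\in\mathcal F)\le f(I_1)\cdots f(I_k)
\qquad\text{for all $k$ and all distinct } I_1,\dots,I_k .
$$

**Lemma 2.** *Each $\mathcal F_n$ is bounded by a weight of norm at most $1/500$.*

*Proof.* The zero weight bounds $\mathcal F_{t+1}$. Suppose that $f$ bounds $\mathcal F_{n+1}$ and $\|f\|\le1/500$. We follow the three steps.

**Move.** Define

$$
g(J)=\sum_I f(I)\,\mathbb P(I'=J).
$$

If distinct intervals $J_1,\dots,J_k$ all occur among the moved intervals, then $J_j=I_j'$ for some pairwise disjoint $I_1,\dots,I_k\in\mathcal F_{n+1}$. For fixed disjoint $I_1,\dots,I_k$, the events $\{I_j'=J_j\}$ depend on disjoint sets of letters in layer $n$. They are therefore independent of one another and of $\mathcal F_{n+1}$, which depends only on higher layers. A union bound over $I_1,\dots,I_k$ shows that $g$ bounds the moved intervals.

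By translation invariance of the letters,

$$
g(J)=\sum_{\ell\ge1}f(\ell)\,\mathbb P\big([0,\ell]'\text{ has length }|J|\big).
$$

So $g$ is a weight, and (1) gives $\|g\|\le0.98\,\|f\|$.

**Seed.** Different seeds appear independently, each with probability at most $2q$. They are therefore bounded by the weight $h$ equal to $2q$ at length $4$ and to $0$ elsewhere.

The seeds depend only on the holes of layer $n$, so they are independent of the moved intervals. Thus the probability that each of the distinct intervals $J_1,\dots,J_k$ is a moved interval or a seed is at most

$$
\sum_{S\subseteq\{1,\dots,k\}}\ \prod_{j\in S}g(J_j)\prod_{j\notin S}h(J_j)=\prod_{j=1}^k\big(g(J_j)+h(J_j)\big).
$$

So $G=g+h$ bounds the combined family, and

$$
\|G\|\le\frac{0.98}{500}+2q\theta^4<0.001965<\frac1{506}. \tag{2}
$$

**Merge.** Call a sequence of $m\ge1$ intervals $J_j=[l_j,r_j]$ a *chain* if $l_j<l_{j+1}\le r_j<r_{j+1}$ for all $j<m$. Define the weight

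$$
F(K)=\sum_{\substack{\text{chains }(J_1,\dots,J_m)\\ \text{with union }K}}G(J_1)\cdots G(J_m).
$$

Every member of $\mathcal F_n$ is the union of a chain from the combined family: take a minimal subfamily covering it, and order this by left endpoints. Distinct members of $\mathcal F_n$ are disjoint, so their chains have no interval in common. A union bound over the choices of chains shows that $F$ bounds $\mathcal F_n$.

Up to translation, a chain is determined by its lengths $|J_j|$ and its overlaps $d_j=r_j-l_{j+1}\ge0$. Its union has length $\sum_j|J_j|-\sum_j d_j$. Since $\sum_{d\ge0}\theta^{-d}=6$, summing over all lengths and overlaps and using (2) gives

$$
\|F\|\le\sum_{m\ge1}6^{m-1}\|G\|^m=\frac{\|G\|}{1-6\|G\|}\le\frac1{500}.
$$

This completes the induction. ∎

## 4. Proof of the theorem

First allow holes only in $[-t,t]^2$, and let $f$ be the weight that Lemma 2 gives for $\mathcal F_0$. Exactly $\ell-1$ intervals of length $\ell$ have $0$ in their interior, and $\theta^\ell\ge 1+\ell/5$. By Lemma 1,

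$$
\mathbb P(\text{the origin is not frozen})\le\sum_{\ell\ge1}(\ell-1)f(\ell)\le5\|f\|\le0.01 .
$$

Each update of a site depends only on that site and its four neighbours. So the history of the origin up to time $t$ depends only on the initial configuration in $[-t,t]^2$. In the unrestricted model, the probability that the origin is empty at some time up to $t$ is therefore also at most $0.01$. Letting $t\to\infty$ shows that the origin, and hence any given site, is frozen with probability at least $0.99$.

The initial configuration is ergodic under each of the two coordinate shifts. Hence, almost surely, every site $z$ has frozen sites $z+(a,0)$ and $z+(0,b)$ for some $a,b\ge1$. No car can enter a frozen site, so every car moves only finitely often.

A car that visits $z$ stays from then on within the two segments joining $z$ to these frozen sites. Thus at most $a+b$ cars ever visit $z$. Each arrives at most once and leaves at most once, so the state of $z$ is eventually constant. ∎

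## 5. Remarks

**Unequal densities.** The same proof gives the extension in [2] in which the letters E and N have probabilities $\alpha\in(0,1)$ and $\beta=1-\alpha$. Lemma 1 is deterministic, so it is unchanged. We now have $|X+Y|\le2$ and

$$
\mathbb E(X+Y)=\alpha^3-\beta^2+\beta^3-\alpha^2=-\alpha\beta<0 .
$$

For $\theta>1$ close enough to $1$, it follows that $\mathbb E\,\theta^{X+Y}\le\lambda$ for all intervals, with some $\lambda<1$.

The constant $6$ in the Merge step becomes $C=\theta/(\theta-1)$. Choose $0<\varepsilon<\theta-1$ with $\lambda(1+C\varepsilon)<1$. For all small $q$ we have $\lambda\varepsilon+2q\theta^4\le\varepsilon/(1+C\varepsilon)$, so Lemma 2 holds with $\varepsilon$ in place of $1/500$. Each site is then frozen with probability at least $1-\varepsilon/(\theta-1)>0$, which is all that the ergodicity argument needs.

**Scope.** The constant $10^{-6}$ was chosen for easy arithmetic. Simulations put the transition near $p=1/3$ [2, 4]. The further variants in [2] (finite tori, higher dimensions and Poisson clocks) are not treated here.
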